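\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}
\renewcommand{\appendixname}{\!\!}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\alpha}
\newcommand{\gl}{\lambda}
\newcommand{\TV}{\mathrm{d_{TV}}}
\newcommand{\dK}{\mathrm{d_{K}}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\rL}{L}
\DeclareMathOperator{\Po}{Po}
\DeclareMathOperator{\as}{as}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
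\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{frontmatter}

\title{A Sharp Berry--Esseen-type Gumbel-limit Theorem for the Largest Empty Convex Body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $d \geq 2$ and $n$ independent uniform points in a convex body $\Omega \subset \R^d$ of unit volume, let $V_n$ be the largest volume of a convex body in $\Omega$ having none of the points in its interior. The behavior of $V_n$ in the plane was asked about by Aldous (1989) and later by Kahle, and Peres and Yang (2026) recently proved that $n V_n \sim d \ln n$ almost surely. We determine the limit law of $V_n$ for every $d$ and every $\Omega$. If $b_n$ is the $e^{-1}$-quantile of $n V_n$, then $n V_n - b_n$ converges to the standard Gumbel distribution at the rate $O((\ln n)^{-2/(d+1)})$ in Kolmogorov distance, and no choice of centering turns this $O$ into $o$. We also prove that
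\[
b_n = d \ln n + (c_d + o(1)) (\ln n)^{(d-1)/(d+1)}
\]
for a constant $c_d \in (0, \infty)$ not depending on $\Omega$, and that the largest empty convex body is almost surely asymptotically an ellipsoid.
\end{abstract}

\begin{keyword}
Empty convex sets \sep maximal spacings \sep Gumbel distribution \sep Berry--Esseen-type theorem \sep Poisson approximation \sep Chen--Stein method \sep affine surface area
\MSC[2020] Primary:\ 60D05 \sep Secondary:\ 60F05, 60G70, 52A22
\end{keyword}

\end{frontmatter}

\section{Introduction, background, notation, and main results}
\label{S:intro}

{\bf Notation:\ }We write $\rL$ for $\ln$ and $\rL_k$ for its $k$th iterate. The law of $Y$ is $\cL(Y)$, the Poisson law with mean $\gl$ is $\Po(\gl)$, and $\TV$ and $\dK$ are total variation distance and Kolmogorov distance. A set $A$ has volume $|A|$ and interior $A^{\circ}$. A \emph{convex body} is a compact convex set with nonempty interior, and families of convex bodies carry the Hausdorff metric. Throughout, $d \geq 2$ is fixed, $\Omega \subset \R^d$ is a fixed convex body with $|\Omega| = 1$ and $0 \in \Omega^{\circ}$, and
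\[
\ga := \frac{d-1}{d+1}, \qquad \xi_n := (\rL n)^{\ga - 1} = (\rL n)^{-2/(d+1)}.
\]
Unless we say otherwise, constants $C$ depend only on $d$ and $\Omega$ and may change from line to line, and $n$ is large.
\smallskip

Let $X_1, X_2, \ldots$ be independent and uniform on $\Omega$, and put $\cX_n := \{X_1, \ldots, X_n\}$. A convex body $K$ is \emph{empty} for a point set $\cX$ if $K^{\circ} \cap \cX = \varnothing$. Our subject is
\[
V_n := \max\{|K| : K \subseteq \Omega \mbox{ is a convex body that is empty for } \cX_n\}.
\]
The maximum is attained, by the Blaschke selection theorem. In dimension one, $V_n$ would be the classical maximal spacing, for which $n V_n - \rL n$ is asymptotically standard Gumbel.

When the shape of $K$ is prescribed, the multivariate problem is well understood. Janson~\cite{Janson} proved that $n$ times the largest volume of an empty homothet of a given convex body, centered by $\rL n + (d-1) \rL_2 n$, has a Gumbel limit.

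Much less is known when $K$ ranges over the infinite-dimensional family of all convex bodies. Aldous~\cite[H15.1]{Aldous} posed the problem for a Poisson process in a square (see \cite[Section~1.2]{PY}). Prompted by a question of Kahle, Arizmendi and Salazar~\cite{AS} showed for $d = 2$ that $n V_n / \rL n$ lies between $1 - o(1)$ and $4 + o(1)$ with high probability, and conjectured that the limit is~$1$. The best result to date is due to Peres and Yang~\cite[Theorem~1.3]{PY}, who disproved that conjecture by showing in every dimension that
\begin{equation}
\label{PYlaw}
n V_n / \rL n \to d \quad \mbox{almost surely}.
\end{equation}
(The different problem of maximizing the number of vertices of an empty polygon is treated in~\cite{BGS}.) The law~\eqref{PYlaw} leaves open the size of the next term, the scale of the fluctuations, and their distribution. We determine all three. Let
\begin{equation}
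\label{bn}
b_n := \inf\{b : \P(n V_n \leq b) \geq e^{-1}\},
\end{equation}
and let $G$ have the standard Gumbel distribution function $t \mapsto \exp(-e^{-t})$.

\begin{theorem}[main theorem:\ Gumbel limit]
\label{T:main}
For every $d \geq 2$ and every $\Omega$,
\begin{equation}
\label{BE}
\dK(\cL(n V_n - b_n), \cL(G)) = O\big((\rL n)^{-2/(d+1)}\big).
\end{equation}
There is no centering sequence for which~\eqref{BE} holds with $o$ in place of $O$. Moreover,
\begin{equation}
\label{bnasy}
b_n = d \rL n + (c_d + o(1)) (\rL n)^{\ga},
\end{equation}
where the constant $c_d \in (0, \infty)$, defined at~\eqref{gamma}, depends only on $d$.
\end{theorem}

To describe the maximizer, let $e(K)$ be the infimum of the numbers $\tau \geq 1$ such that $K$ lies between some ellipsoid and its concentric dilate by $\tau$. This functional is continuous and affine invariant, and it equals $1$ only for ellipsoids. Our second theorem refines~\eqref{PYlaw}.

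\begin{theorem}[second-order term and limit shape]
\label{T:second}
Almost surely,
\[
\frac{n V_n - d \rL n}{(\rL n)^{\ga}} \to c_d,
\]
and $e(K_n) \to 1$ for every choice of bodies $K_n$ attaining $V_n$.
\end{theorem}

\begin{remark}
The constant $c_d$ is given by a variational formula, which we have not evaluated in closed form. Nor do we expand $b_n$ beyond~\eqref{bnasy}.
\end{remark}

We obtain~\eqref{BE} by the method that Fill~\cite{Fill} used for the smallest $\ell^1$-norm of a multivariate maximum, which is a problem about empty orthants. That method switches from the extreme value to a count, Poissonizes, discretizes, and then derives a Poisson approximation from two moments by the Chen--Stein method, in the spirit of~\cite{AGG}. Here the count must identify bodies that are small perturbations of one another. Let $\rho(\cX, s)$ be the largest number of convex bodies in $\Omega$, each of volume $s$ and empty for $\cX$, any two of which meet in volume at most $s/2$. With $\rho_n(b) := \rho(\cX_n, b/n)$, the switching relation is
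\begin{equation}
\label{switch}
\{n V_n < b\} = \{\rho_n(b) = 0\}.
\end{equation}

\begin{theorem}[Poisson approximation]
\label{T:Poisson}
Uniformly for $- \rL_3 n \leq t \leq \rL_2 n$,
\[
\TV\big(\rho_n(b_n + t), \Po(e^{-t})\big) = O\big((1 + |t|)\, e^{-t}\, (\rL n)^{-2/(d+1)}\big).
\]
\end{theorem}

Here is an informal picture. A convex body of volume $s = v/n$ has about $s^{-d}$ essentially different positions in $\Omega$, nearly all of them flat and close to a hyperplane. A given body is empty with probability about $e^{-v}$. Its boundary can be adjusted independently in about $v^{\ga}$ places, which raises the probability per position to $\exp(-v + \beta v^{\ga})$. The gain is proportional to affine surface area, so ellipsoids win. Two flat bodies typically cross, so the dependence is not local as it is in~\cite{Fill}, but they cross in a set of tiny volume. Thus the count should be nearly Poisson.

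The main obstacle is that, unlike in~\cite{Fill}, we cannot compute the Poisson mean; we know it only to within a factor $\exp(o(v^{\ga}))$. We show instead that it \emph{changes} at the right rate. A classical inequality from reliability theory controls its dependence on the intensity, and an affine stretching argument converts a change of intensity into a change of volume.

Sections~\ref{S:vacancy}--\ref{S:containers} contain probabilistic and geometric preliminaries. Section~\ref{S:single} finds the probability of a hole in one position, and Section~\ref{S:second} deduces Theorem~\ref{T:second}. We discretize in Section~\ref{S:disc}, apply the Chen--Stein method in Section~\ref{S:CS}, and study the mean in Section~\ref{S:mean}. Section~\ref{S:proofs} completes the proofs of Theorems~\ref{T:main} and~\ref{T:Poisson}, and Section~\ref{S:location} offers a conjecture. The published results that we use are stated in Appendix~\ref{A:quoted}.

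\section{Poissonization and conditioning}
\label{S:vacancy}

Let $\Pi_u$ be a Poisson process of intensity $u$ on $\R^d$. If $N(\cdot)$ is a unit-rate Poisson counting process independent of the $X_i$, then $\cX_{N(u)}$ has the law of $\Pi_u \cap \Omega$. With $m^{\pm} := m \pm m^{2/3}$, Chebyshev's inequality gives
\begin{equation}
\label{couple}
\P\big(\cX_{N(m^-)} \subseteq \cX_m \subseteq \cX_{N(m^+)}\big) = 1 - O(m^{-1/3}).
\end{equation}
For a family $\cK$ of convex bodies, let $P_u(\cK)$ be the probability that some member is empty for $\Pi_u$. Emptiness is a closed condition jointly in the body and the points, and our families are all $\sigma$-compact, so the events and suprema below are measurable. An event is \emph{decreasing} if it is preserved by deletion of points.

\begin{lemma}
\label{L:vacancy}
{\rm (a)} Let $I$ and $I'$ be indicators of decreasing events determined by the restrictions of $\Pi_u$ to bounded Borel sets $T$ and $T'$, respectively. Then
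\[
\Cov(I, I') \leq \big(e^{u |T \cap T'|} - 1\big) \E I\, \E I'.
\]
{\rm (b)} If $\cK$ is a compact family of convex bodies of volume $s$ and $0 < u \leq u'$, then
\[
e^{-(u' - u) s} P_u(\cK) \leq P_{u'}(\cK) \leq P_u(\cK)^{u'/u}.
\]
\end{lemma}

\begin{proof}
(a) Given $\Pi_u \cap T \cap T'$, the indicators are independent, with conditional means $\phi$ and $\phi'$, say. The function $\phi$ is largest at the empty configuration. Hence $\E I I' \leq \phi(\varnothing) \E I'$, while $\E I \geq e^{-u |T \cap T'|} \phi(\varnothing)$.

(b) Realize $\Pi_{u'}$ as the union of $\Pi_u$ and an independent $\Pi_{u' - u}$. Given $\Pi_u$, any particular empty member stays empty with probability $e^{-(u' - u) s}$. This gives the lower bound.

For the upper bound, let $A_k$ be the event that, for some $K \in \cK$, all dyadic cubes of side $2^{-k}$ contained in $K^{\circ}$ are free of points. This is an increasing function of finitely many independent vacancy indicators, each with mean $\exp(-u 2^{-dk})$ at intensity $u$. So the asserted inequality holds for $A_k$, by Lemma~\ref{L:power}. The events $A_k$ decrease, and they all occur if some member is empty. Conversely, if $K_k$ witnesses $A_k$ for each $k$, then any limit point of $(K_k)$ is empty. Now let $k \to \infty$.
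\end{proof}

\section{Slabs and containers}
\label{S:containers}

Write points of $\R^d$ as $(x, y) \in \R^{d-1} \times \R$. For $\theta = (a, b) \in \R^{d-1} \times \R$ and $w > 0$, let
\[
\ell_{\theta}(x) := \langle a, x \rangle + b, \qquad S(\theta, w) := \{(x, y) : |y - \ell_{\theta}(x)| \leq w\}.
\]
Clearly $|\Omega \cap S(\theta, w)| \leq C w$. Further,
\begin{equation}
\label{slabs}
|\Omega \cap S(\theta, w) \cap S(\theta', w)| \leq C w^2 / h \quad \mbox{if } \|\theta - \theta'\|_{\infty} \geq h > 0.
\end{equation}
To see this, we may assume that $h/w$ exceeds a large constant. If the intersection is nonempty, then $|b - b'| \leq C \|a - a'\| + 2 w$, and so $\|a - a'\| \geq h / C$. The condition $|\ell_{\theta}(x) - \ell_{\theta'}(x)| \leq 2w$ then confines $x$ to a slab of width $C w / h$, which gives~\eqref{slabs}.

For $R \geq 1$, call a convex body of volume $s$ \emph{$R$-flat} if it lies in $S(\theta, R s)$ for some $\theta \in [-R, R]^d$. An \emph{$s$-container} is an ellipsoid of volume $C_0 s$, where $C_0 = C_0(d)$ is fixed in the next proof. A set of containers \emph{houses} a family of bodies if each body lies in one of the containers. Part~(a) below is close to the approximation count in~\cite{PY}, and its proof is related to the count of empty simplices in~\cite{BF}.

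\begin{lemma}
\label{L:containers}
{\rm (a)} For any convex body $T$, the convex bodies of volume $s$ in $T$ are housed by at most $C (|T|/s)^d$ $s$-containers, with $C$ depending only on $d$.

{\rm (b)} The convex bodies of volume $s$ in $\Omega$ that are not $R$-flat are housed by at most $C R^{-1/2} s^{-d}$ $s$-containers.
\end{lemma}

\begin{proof}
We first check that, in a fixed ball of $\R^k$, the $(k+1)$-tuples spanning a simplex of volume at most $\delta$ have Lebesgue measure $O(\delta)$. This is clear for $k = 1$. For $k \geq 2$, suppose that the first $k$ points span a hyperplane $H$ and a simplex of $(k-1)$-volume $\Delta$. The last point is then confined to a set of volume $O(\delta / \Delta)$, and the factor $1/\Delta$ cancels the Jacobian in Lemma~\ref{L:geometry}(b). By John's theorem it follows that, for every convex body $T \subset \R^d$,
\begin{equation}
\label{small}
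|\{\mbox{tuples in $T^{d+1}$ spanning volume at most $\delta$}\}| \leq C(d)\, \delta\, |T|^d.
\end{equation}
So there is $c_0 = c_0(d) > 0$ such that, whenever $|K| = s$, the set $U(K)$ of tuples in $K^{d+1}$ spanning volume at least $c_0 s$ has measure at least $s^{d+1}/2$.

Given a family $\cK$ of convex bodies of volume $s$ in $T$, choose a maximal subfamily $K_1, \ldots, K_N$ for which the sets $U(K_j)$ are disjoint. Then
\begin{equation}
\label{packing}
N \leq 2 s^{-(d+1)} \mu,
\end{equation}
where $\mu$ is the outer measure of $\bigcup_{K \in \cK} U(K)$. Each $K \in \cK$ shares a simplex of volume at least $c_0 s$ with some $K_j$. The barycentric coordinates of a point of $K$ with respect to this simplex are, up to sign, ratios of volumes of simplices in $K$, so they are at most $1/c_0$ in absolute value. By John's theorem, $K_j$ lies in an ellipsoid of volume $d^d s$. The concentric dilate of that ellipsoid by $(d+1)/c_0$ therefore contains $K$. This defines $C_0$, and (a) follows from \eqref{packing} and from \eqref{small} with $\delta = s$.

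For (b), take a tuple in $U(K)$, define $H$ and $\Delta$ from its first $d$ points, and let $\nu$ be a unit normal of $H$. All of $K$ is within distance $d s / \Delta$ of $H$. If $\nu_d \neq 0$, then $H$ is the graph of some $\ell_{\theta}$ with $\|\theta\|_{\infty} \leq C / |\nu_d|$, and $K \subseteq S(\theta, d s / (\Delta |\nu_d|))$. So if $K$ is not $R$-flat, then $\min\{\Delta, |\nu_d|\} \leq C R^{-1/2}$. Repeat the integration of the first paragraph under this restriction. The hyperplanes that meet $\Omega$ and have $|\nu_d| \leq C R^{-1/2}$ have measure $O(R^{-1/2})$. Within any hyperplane, so do the $d$-tuples of points of $\Omega$ with $\Delta \leq C R^{-1/2}$, by the case $k = d - 1$. Thus $\mu \leq C s R^{-1/2}$, and~\eqref{packing} gives (b).
\end{proof}

\begin{lemma}
\label{L:net}
{\rm (a)} Fix a ball. For $0 < \delta \leq 1$ there is a family of at most $\exp(C \delta^{-(d-1)/2})$ convex sets such that every convex body $K$ in the ball contains a member $K^-$ for which $K \setminus K^-$ lies within distance $\delta$ of $\partial K$. In particular, $|K \setminus K^-| \leq C \delta$. Here $C$ depends only on the ball.

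{\rm (b)} Let $E$ and $E'$ be $s$-containers, possibly equal, and let $u s \geq 1$. The probability that there are convex bodies $K \subseteq E$ and $K' \subseteq E'$, possibly equal, that are empty for $\Pi_u$ and satisfy $|K \cup K'| \geq \sigma$ is at most $\exp(-u \sigma + C (u s)^{\ga})$.
\end{lemma}

\begin{proof}
(a) Take a $(\delta/2)$-net from Lemma~\ref{L:geometry}(a). Replace each member by the set of centers of the closed balls of radius $\delta/2$ that it contains. If the member was within $\delta/2$ of $K$, comparison of support functions shows that the new set lies in $K$ and contains the center of every closed ball of radius $\delta$ in $K$. The volume bound holds because $K$ has bounded surface area.

(b) Map each container affinely onto a ball of volume $C_0$, and use (a) with $\delta = (u s)^{-2/(d+1)}$. There are at most $\exp(C (us)^{\ga})$ pairs of approximants. On the event in question, one such pair has vacant interiors and a union of volume at least $\sigma - C \delta s$. Since $u \delta s = (us)^{\ga}$, a union bound finishes the proof.
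\end{proof}

\section{The probability of a single hole}
\label{S:single}

In this section the region is fixed and the intensity $v$ tends to infinity. For a bounded Borel set $A$, put
\[
Y_v(A) := e^{v |A|}\, {\bf 1}(\Pi_v \cap A = \varnothing).
\]
Then $\E Y_v(A) = 1$, and $Y_v$ is multiplicative over disjoint sets, with independent factors. For a family $\cU$ of convex bodies, let
\[
Z_v(\cU) := \E \sup_{K \in \cU} Y_v(K^{\circ}).
\]
If all members have volume $1$, then $Z_v(\cU) = e^v P_v(\cU)$. Bounding the supremum by a sum over the approximants of Lemma~\ref{L:net}(a), with $\delta = v^{-2/(d+1)}$, gives
\begin{equation}
\label{crude}
\rL Z_v(\mbox{all convex bodies in a fixed ball}) = O(v^{\ga}) \quad \mbox{for } v \geq 1.
\end{equation}

We now define the constant. Let $J := [-\frac12, \frac12]^{d-1}$ and $q(x) := \|x\|^2/2$. For $0 < \eps \leq 1/20$, let $\cF_{\eps}$ consist of the convex functions $f$ on $2J$ with $|f - q| \leq \eps^2$, and set
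\[
U_f := \{(x, y) : x \in J,\ f(x) < y < q(x) + \eps^2\}, \qquad
\zeta(v, \eps) := \rL \E \sup_{f \in \cF_{\eps}} Y_v(U_f).
\]
With $a_d$ the affine surface area of a ball of volume $1$ (see Lemma~\ref{L:affine}), define
\begin{equation}
\label{gamma}
\gamma := \sup_{v > 0,\ 0 < \eps \leq 1/20} \frac{\zeta(v, \eps)}{(1 + 11 \eps)^{d-1} v^{\ga}}, \qquad
\beta := \gamma a_d, \qquad c_d := d^{\ga} \beta.
\end{equation}
This definition is modeled on that of Pickands' constants~\cite{Pickands}. The role of affine surface area as an entropy goes back to planar limit-shape theorems such as B\'ar\'any's~\cite{Barany}, and the decomposition into nearly parabolic patches resembles that of Ludwig and Reitzner~\cite{LR}.

We use the following \emph{charts}. Let $g$ be a convex function differentiable at $x_0 \in \R^{d-1}$, let $H$ be a positive definite matrix, and let $\varrho > 0$. Put
\[
A(x, y) := \big(x_0 + \varrho H^{-1/2} x,\ g(x_0) + \varrho \langle \nabla g(x_0), H^{-1/2} x \rangle + \varrho^2 y\big),
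\]
and call $B := x_0 + \varrho H^{-1/2} J$ the \emph{base} of the chart. Since $\det A = \varrho^{d+1} (\det H)^{-1/2}$,
\begin{equation}
\label{det}
(\det A)^{\ga} = |B|\, (\det H)^{1/(d+1)}.
\end{equation}
The map $A^{-1}$ takes $\Pi_v$ to a Poisson process of intensity $v \det A$. It takes the graph of $g$ to the graph of a convex function $\hat g$ with $\hat g(0) = 0$ and $\nabla \hat g(0) = 0$. Charts for concave functions are defined by reflection.

\subsection{Lower bound}

Let $\pi(v)$ be the probability that a given ball of volume $2^d$ contains a convex body of volume $1$ that is empty for $\Pi_v$.

\begin{proposition}
\label{P:lower}
We have $0 < \gamma < \infty$, and $\pi(v) \geq \exp[-v + (\beta - o(1)) v^{\ga}]$ as $v \to \infty$.
\end{proposition}

\begin{proof}
Using only the two functions $q \pm \eps^2$, we get $\zeta(v, \eps) \geq \rL(2 - e^{-2 v \eps^2}) > 0$. Hence $\gamma > 0$.

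Fix $v_0$, $\eps$, a small $\eta > 0$, and $0 < \zeta' < \zeta(v_0, \eps)$. If $U_f$ is vacant and $0 < t < 1$, then $U_{f'}$ is vacant for all $f' \in \cF_{\eps}$ close enough on $J$ to $(1 - t) f + t (q + \eps^2)$. So the supremum defining $\zeta$ may be restricted to a countable dense subfamily. By monotone convergence, there is a finite $\cF' \subset \cF_{\eps}$ with $\E \max_{f \in \cF'} Y_{v_0}(U_f) \geq e^{\zeta'}$.

\emph{Tiling.} Let $\BB$ be the centered ball of volume $1$. Its lower boundary is the graph of a smooth convex function $g$ on an open ball $D \subset \R^{d-1}$. Choose finitely many nonoverlapping closed cubes $Q \subset D$, with $H_Q$ the Hessian of $g$ at the center of $Q$, such that
\[
\sum_Q |Q| (\det H_Q)^{1/(d+1)} \geq \tfrac12 a_d - \eta, \qquad
\big\| H_Q^{-1/2} (\nabla^2 g) H_Q^{-1/2} - \mathrm{Id} \big\| \leq \eps^2 / d \mbox{ on } Q.
\]
In $Q$ we use charts with $H = H_Q$ and with $\varrho$ determined by $v \det A = v_0$, so that $\varrho \to 0$ as $v \to \infty$. Tile $\R^{d-1}$ by translates of $(1 + 11 \eps) \varrho H_Q^{-1/2} J$, and place a chart at the center of each tile for which the doubled base lies in $Q$. Do the same for the upper boundary. By~\eqref{det}, for large $v$ the total number of charts $A_i$ is
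\begin{equation}
\label{tiles}
N \geq (a_d - 3 \eta) (1 + 11 \eps)^{-(d-1)} (v / v_0)^{\ga}.
\end{equation}
In each chart, $|\hat g - q| \leq \eps^2$ on $2J$.

\emph{Gluing.} For $f \in \cF_{\eps}$, let $f^*$ be $2 \eps^2$ plus the supremum of the affine functions that support $f$ at points of $J$. On $J$ we have $f^* = f + 2 \eps^2 \geq \hat g$. We claim that
\begin{equation}
\label{glue}
f^* \leq \hat g \quad \mbox{on } 2J \setminus (1 + 10 \eps) J.
\end{equation}
Let $\ell$ support $f$ at $x \in J$, and write $q - \ell = \frac12 \|\cdot - p\|^2 + c$. This function is at most $\eps^2$ at $x$ and at least $-\eps^2$ on $2J$. If $\|x - p\| > 2 \eps$, a step from $x$ toward $p$ of length slightly more than $2 \eps$ would stay in $2J$ and lower the function by more than $2 \eps^2$, which is impossible. Hence $\|x - p\| \leq 2 \eps$, and then $c \geq -\eps^2$. A point outside $(1 + 10 \eps) J$ is at distance at least $3 \eps$ from $p$. At such a point of $2J$ we therefore have $\ell + 2 \eps^2 \leq q - \eps^2 \leq \hat g$, proving~\eqref{glue}.

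Given $f_1, \ldots, f_N \in \cF'$, replace $\hat g$ by $\max\{\hat g, f_i^*\}$ on the $i$th tile. By~\eqref{glue}, nothing changes near the boundary of a tile. The new lower boundary function is thus locally convex, hence convex, and likewise the new upper one is concave. The changes are $O(\varrho^2)$ and occur over a fixed compact subset of $D$. So for large $v$ the two functions bound a convex body $K \subseteq \BB$ with $|K| \geq 1/2$.

\emph{Optimizing.} The sets $T_i := A_i(\{(x, y) : x \in J,\ \eps^2 < y - q(x) < 3 \eps^2\})$ are disjoint, and $K^{\circ} \cap T_i = A_i(U_{f_i} + (0, 2 \eps^2))$. Choose $f_i$, as a function of $\Pi_v \cap T_i$, to maximize $Y_v(K^{\circ} \cap T_i)$. Given the process in $\bigcup_i T_i$, the body $K$ is determined, and $Y_v(K^{\circ} \setminus \bigcup_i T_i)$ has conditional mean~$1$. Therefore
\begin{equation}
\label{Zlower}
Z_v(\cU) \geq e^{N \zeta'}, \quad \mbox{where } \cU := \{K \subseteq \BB : |K| \geq 1/2\}.
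\end{equation}
The parameters $\eta$, $\zeta'$, $v_0$, $\eps$ were arbitrary, so \eqref{tiles} and \eqref{Zlower} give $\liminf v^{-\ga} \rL Z_v(\cU) \geq \beta$. In view of~\eqref{crude}, this also shows that $\gamma < \infty$.

Finally, split $\cU$ according to the value of $k = \lfloor v |K| \rfloor$, which lies in $[v/4, v]$ for large $v$. Dilating by $(v/k)^{1/d} \leq 2$ shows that $\BB$ contains an empty convex body of volume $k/v$ with probability at most $\pi(k)$. Lemma~\ref{L:vacancy}(b) gives $e^k \pi(k) \leq e^v \pi(v)$. Hence $Z_v(\cU) \leq \sum_k e^{k+1} \pi(k) \leq v e^{v+1} \pi(v)$, and the proposition follows.
\end{proof}

\subsection{Upper bound}

\begin{proposition}
\label{P:upper}
For every convex body $K_0$ and every $\eta > 0$, there is a neighborhood $\cU$ of $K_0$ such that
\[
\limsup_{v \to \infty} v^{-\ga} \rL Z_v(\cU) \leq \gamma \as(K_0) + \eta.
\]
\end{proposition}

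\begin{proof}
In this proof $C$ depends only on $K_0$. After a rigid motion, $0 \in K_0^{\circ}$ and the boundary points with a horizontal normal have surface measure zero; by Fubini's theorem, almost every choice of vertical direction has this property. Up to a null set, $\partial K_0$ then consists of the graphs of a convex function $g$ and of a concave function over an open convex set $D$. We describe a construction for $g$ and apply it to both. Fix $0 < \eps \leq 1/20$ and $\sigma > 0$.

\emph{Patches.} By Lemma~\ref{L:affine}, almost every $x_0 \in D$ is both a point where $g$ has a second-order expansion and a Lebesgue point of the integrable function $\psi := (\det \nabla^2 g)^{1/(d+1)}$. If $\psi(x_0) > 0$, call $x_0$ \emph{regular} and take $H := \nabla^2 g(x_0)$. Otherwise take a positive definite $H \geq \nabla^2 g(x_0)$ with $(\det H)^{1/(d+1)} \leq \eps$. As $\varrho \to 0$, the function $\hat g$ converges uniformly on $2J$ to a quadratic form between $0$ and $q$, which is $q$ itself in the regular case.

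Define the \emph{patch} of the chart to be $T := A(J^{\circ} \times (-2d, 2d))$. For all small $\varrho$, the doubled base lies in $D$, the patch contains the graph of $g$ over $B^{\circ}$, and the closure of the patch lies strictly below the surface midway between the two graphs. In the regular case, for small $\varrho$ we also have $|\hat g - q| \leq \eps^2 / 2$ on $2J$ and, by~\eqref{det}, $(\det A)^{\ga} \leq \int_B (\psi + \eps)$.

Apply Lemma~\ref{L:geometry}(d) to the bases. We obtain finitely many disjoint open patches $T_i$, with charts $A_i$ and bases $B_i$, that cover all of $\partial K_0$ except a set of surface measure at most $\sigma$. Put $F := \R^d \setminus \bigcup_i T_i$. By independence,
\begin{equation}
\label{factor}
Z_v(\cU) \leq \E \sup_{K \in \cU} Y_v(K^{\circ} \cap F) \times \prod_i \E \sup_{K \in \cU} Y_v(K^{\circ} \cap T_i).
\end{equation}

The boundary functions of $K$ converge to those of $K_0$, uniformly on compact subsets of $D$, as $K \to K_0$. So if $\cU$ is small and $T_i$ is regular, then for each $K \in \cU$ the set $A_i^{-1}(K^{\circ} \cap T_i)$ is, up to a fixed null set, the union of some $U_f$ with $f \in \cF_{\eps}$ and of the fixed set $\{x \in J,\ q(x) + \eps^2 < y < 2d\}$. The latter contributes an independent factor of mean~$1$. The logarithm of the $i$th factor in~\eqref{factor} is thus at most
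\[
\zeta(v \det A_i, \eps) \leq \gamma (1 + 11 \eps)^{d-1} v^{\ga} \int_{B_i} (\psi + \eps).
\]
For a nonregular patch, \eqref{crude} and~\eqref{det} bound it by $C (v \det A_i)^{\ga} \leq C \eps |B_i| v^{\ga}$ once $v$ is large.

\emph{Remainder.} The radial projection of the compact set $\partial K_0 \cap F$ to the unit sphere has measure at most $C \sigma$. By compactness and continuity of measure, there is $\delta_0 > 0$ such that the same holds, with $C$ doubled, for the set of points of $F$ within $\delta_0$ of $\partial K_0$. Shrink $\cU$ if necessary, let $\delta$ be small, and let $K^-$ be the approximant of $K \in \cU$ from Lemma~\ref{L:net}(a). Then $K \setminus K^-$ lies within $\delta_0$ of $\partial K_0$. It also lies in $K \setminus (1 - C \delta) K$, because $K$ contains a fixed ball about the origin. Polar coordinates now give $|(K \setminus K^-) \cap F| \leq C \delta \sigma$. Summing over approximants, we bound the first factor in~\eqref{factor} by $\exp(C \delta^{-(d-1)/2} + C v \delta \sigma)$. For $\delta = (\sigma v)^{-2/(d+1)}$ this is $\exp(C \sigma^{\ga} v^{\ga})$.

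Altogether, the limit superior in the statement is at most
\[
\gamma (1 + 11 \eps)^{d-1} (\as(K_0) + C \eps) + C \eps + C \sigma^{\ga}.
\]
It remains to choose $\eps$ and $\sigma$ small.
\end{proof}

\section{The second-order term}
\label{S:second}

In this section we prove Theorem~\ref{T:second}, which immediately implies~\eqref{bnasy}. The use of many nearly disjoint sheared copies in the lower bound follows the slab argument of~\cite{PY}.

\begin{proof}[Proof of Theorem~\ref{T:second}]
For $c \in \R$ put $s = s_n(c) := n^{-1} [d \rL n + c (d \rL n)^{\ga}]$, and note that $n^{\pm} s = n s + o(1)$. Fix $\eta > 0$. We claim that each of the following events has probability $O((\rL n)^{-3})$:
\begin{enumerate}
\item[(i)] $V_n < s_n(c)$, for any fixed $c < \beta$;
\item[(ii)] $V_n \geq s_n(c)$, for any fixed $c > \beta$;
\item[(iii)] some convex body $K \subseteq \Omega$ with $|K| = s_n(c)$ and $e(K) \geq 1 + \eta$ is empty for $\cX_n$, for a suitable $c = c(\eta) < \beta$.
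\end{enumerate}
By~\eqref{couple} we may replace $\cX_n$ by $\Pi_u$, with $u = n^+$ in (i) and $u = n^-$ in (ii) and (iii).

For (i), take a centered ellipsoid of volume $2^d s$ whose $d - 1$ horizontal semiaxes equal a small constant. Let $h := s (\rL n)^4$. Apply the shears $(x, y) \mapsto (x, y + \ell_{\theta}(x))$ for all $\theta \in h \Z^d$ in a small fixed cube about the origin. We get at least $n^d (\rL n)^{-5d} / C$ ellipsoids in $\Omega$, the one indexed by $\theta$ lying in $S(\theta, C s)$. Each contains an empty convex body of volume $s$ with probability $\pi(u s)$. By Proposition~\ref{P:lower}, the number $W_0$ of those that do has mean at least $\exp((\beta - c - o(1)) (d \rL n)^{\ga})$. By~\eqref{slabs}, $u$ times the volume of any pairwise intersection is $O((\rL n)^{-3})$. Lemma~\ref{L:vacancy}(a) then gives
\[
\P(W_0 = 0) \leq \frac{\Var W_0}{(\E W_0)^2} \leq \frac{1}{\E W_0} + O((\rL n)^{-3}) = O((\rL n)^{-3}).
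\]

For (ii), let $\cK$ be the compact family of convex bodies of volume $1$ in a ball of volume $C_0$. Cover it by finitely many neighborhoods from Proposition~\ref{P:upper}. With Lemma~\ref{L:affine}, this gives
\begin{equation}
\label{onecontainer}
P_v(\cK) \leq \exp[-v + (\beta + o(1)) v^{\ga}].
\end{equation}
Use this with $v = us$ in each of the $O(s^{-d}) = O(n^d)$ containers of Lemma~\ref{L:containers}(a). The total is $\exp(-(c - \beta - o(1)) (d \rL n)^{\ga})$, as required.

For (iii), the members of $\cK$ with $e(K) \geq 1 + \eta$ form a compact family, and each has $\as(K) < a_d$. The same covering argument gives~\eqref{onecontainer} for this family with some $\beta' < \beta$ in place of $\beta$. Take $c \in (\beta', \beta)$.

Now let $n_k := \lceil e^{\sqrt{k}} \rceil$. By the Borel--Cantelli lemma, almost surely each of the events (i)--(iii) occurs for only finitely many $n_k$. For $n_k \leq n \leq n_{k+1}$ we have $V_{n_{k+1}} \leq V_n \leq V_{n_k}$, and both $n s_{n_k}(c)$ and $n s_{n_{k+1}}(c)$ equal $n s_n(c) + O(1)$. Letting $c \to \beta$ proves the first assertion. With $c = c(\eta)$, it follows that eventually every maximizer $K_n$ contains a homothetic copy of itself of volume $s_{n_k}(c)$. That copy is empty for $\cX_{n_k}$, so $e(K_n) < 1 + \eta$.
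\end{proof}

\section{Discretization}
\label{S:disc}

In this section we replace $\rho$ by a sum of indicators indexed by blocks of hyperplanes. Call a pair $(u, s)$ \emph{admissible} if
\[
n/2 \leq u \leq 3 n \quad \mbox{and} \quad d \rL n \leq u s \leq 2 d \rL n.
\]
Then $1/n \leq s \leq 4 d (\rL n)/n$ and $e^{-us} \leq n^{-d}$. Let $M := \exp(C_1 (\rL n)^{\ga})$, with $C_1 \geq 1$ so large that the bound in Lemma~\ref{L:net}(b) is at most $M e^{-u \sigma}$ for all admissible pairs. Note that $M = n^{o(1)}$, while $M$ eventually exceeds every power of $\rL n$.

A \emph{grid} is a pair $\cG = (\kappa, z) \in [\frac13, 3] \times \R^d$. Given a grid, set
\begin{equation}
\label{scales}
R := M^4, \qquad w := \frac{\kappa M^5}{n}, \qquad h := \frac{M^{8d + 13}}{n}, \qquad r := \frac{\kappa M^{12 d + 15}}{n}.
\end{equation}
Its \emph{blocks} are the closed axis-parallel cubes of side $r$ centered at the points of $(z + (r + h) \Z^d) \cap [-2R, 2R]^d$. Distinct blocks are at $\ell^{\infty}$-distance at least $h$. For a closed cube $Q \subset \R^d$, define the compact family
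\[
\cK(Q) := \{\mbox{convex bodies } K \subseteq \Omega : |K| = s,\ K \subseteq S(\theta, w) \mbox{ for some } \theta \in Q\}.
\]
Let $I_Q(\cX)$ be the indicator that some member of $\cK(Q)$ is empty for $\cX$, and put
\[
W(\cX) := \sum_{\mathrm{blocks}\ Q} I_Q(\cX), \qquad \gl_{\cG}(u, s) := \E W(\Pi_u).
\]
All estimates from here on are uniform over grids and admissible pairs.

A \emph{cell} is a closed cube $Q$ of side at most $w$. If its center is $\theta$, then all members of $\cK(Q)$ lie in the convex set $T_Q := \Omega \cap S(\theta, C w)$, which has volume $O(w)$. By Lemma~\ref{L:containers}(a) they are housed by $O((n w)^d)$ containers, and Lemma~\ref{L:net}(b) gives
\begin{equation}
\label{cell}
P_u(\cK(Q)) \leq C (n w)^d M e^{-us} \leq C M w^d \quad \mbox{for every cell } Q.
\end{equation}
Cut each block into $O((r/w)^d)$ cells. For a block $Q$, the family $\cK(Q)$ is then housed by $O((nr)^d) = M^{O(1)}$ containers, and so
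\begin{equation}
\label{block}
P_u(\cK(Q)) \leq M^{O(1)} e^{-us} \quad \mbox{for every block } Q.
\end{equation}
There are $O((R/w)^d)$ cells in all the blocks together, whence
\begin{equation}
\label{total}
\gl_{\cG}(u, s) \leq \sum_{\mathrm{cells}\ Q\ \mathrm{of\ blocks}} P_u(\cK(Q)) = O(M^{4d + 1}).
\end{equation}
The scales~\eqref{scales} serve two purposes. Blocks are large enough for the gaps between them to be ignored. They are also small enough that~\eqref{block} is within a factor $M^{O(1)}$ of the probability that one fixed body is empty.

\begin{lemma}
\label{L:good}
With probability $1 - O(1/M)$, we have $\rho(\cX, s) = W(\cX)$ simultaneously for all point sets $\cX \supseteq \Pi_u \cap \Omega$.
\end{lemma}

\begin{proof}
By~\eqref{slabs}, bodies from the families of distinct blocks meet in volume $O(w^2/h) \leq s/2$. So $W \leq \rho$ always. The reverse inequality holds for $\cX$ if
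\begin{enumerate}
\item[(i)] every empty convex body of volume $s$ in $\Omega$ belongs to $\cK(Q)$ for some block $Q$, and
\item[(ii)] for each block $Q$, any two empty members of $\cK(Q)$ meet in volume greater than $s/2$.
\end{enumerate}
Both properties survive the addition of points, so we need only check them for $\Pi_u$.

By Lemmas~\ref{L:containers}(b) and~\ref{L:net}(b), the probability that some body that is not $R$-flat is empty is $O(R^{-1/2} n^d M e^{-us}) = O(1/M)$. Since $R s \leq w$, an $R$-flat body lies in $S(\theta, w)$ for some $\theta \in [-R, R]^d$. The part of $[-R, R]^d$ outside the blocks is covered by $O((R/w)^d h / r)$ cells. By~\eqref{cell}, these contribute probability $O(M^{4d+1} h / r) = O(1/M)$. This deals with (i).

If (ii) fails, two empty members of the family of one block have a union of volume at least $3s/2$. There are $n^d M^{O(1)}$ blocks, and $M^{O(1)}$ pairs of containers for each. By Lemma~\ref{L:net}(b), the probability is at most $n^{-d/2} M^{O(1)} = O(1/M)$.
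\end{proof}

\section{Poisson approximation for $W$}
\label{S:CS}

\begin{proposition}
\label{P:CS}
{\rm (a)} For admissible $(u, s)$ and any grid $\cG$,
\[
\TV\big(\rho(\Pi_u, s), \Po(\gl_{\cG}(u, s))\big) = O(1/M).
\]
{\rm (b)} If $m \in [n, 2n]$ is an integer and $d \rL n + 1 \leq m s \leq 2 d \rL n - 1$, then also
\[
\TV\big(\rho(\cX_m, s), \Po(\gl_{\cG}(m, s))\big) = O(1/M).
\]
\end{proposition}

\begin{proof}
(a) The indicators $I_Q = I_Q(\Pi_u)$ are decreasing. Lemma~\ref{L:Stein} therefore gives, with sums over blocks,
\begin{equation}
\label{twomoments}
\TV\big(W(\Pi_u), \Po(\gl_{\cG}(u, s))\big) \leq \sum_Q (\E I_Q)^2 + \sum_{Q \neq Q'} \Cov(I_Q, I_{Q'}).
\end{equation}
The first sum is at most $n^{-d} M^{O(1)}$, by~\eqref{block}--\eqref{total}.

For the second, let $\Sigma_Q$ be the sum of the indicators of the cells of the block $Q$. Then $\Sigma_Q - I_Q = (\Sigma_Q - 1)^+$ is decreasing, and the Harris inequality shows that
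\[
\Cov(\Sigma_Q, \Sigma_{Q'}) - \Cov(I_Q, I_{Q'})
= \Cov(\Sigma_Q - I_Q, \Sigma_{Q'}) + \Cov(I_Q, \Sigma_{Q'} - I_{Q'}) \geq 0.
\]
If $Q_1$ and $Q_2$ are cells of distinct blocks, then~\eqref{slabs} gives
\[
u |T_{Q_1} \cap T_{Q_2}| = O(n w^2 / h) = O(M^{-8d-3}).
\]
By Lemma~\ref{L:vacancy}(a) and~\eqref{total}, the second sum in~\eqref{twomoments} is $O(M^{-8d-3} M^{8d+2}) = O(1/M)$. Now apply Lemma~\ref{L:good}.

(b) The pairs $(m^{\pm}, s)$ are admissible. The nonnegative integer $W(\cX_{N(m^-)}) - W(\cX_{N(m^+)})$ has mean at most $2 m^{2/3} s\, \gl_{\cG}(m^-, s) = O(1/M)$, by the lower bound in Lemma~\ref{L:vacancy}(b) and by~\eqref{total}. Combine this with~\eqref{couple}, the monotonicity of $W$, and Lemma~\ref{L:good} at intensity $m^-$. With probability $1 - O(1/M)$ we get
\[
\rho(\cX_m, s) = W(\cX_m) = W(\cX_{N(m)}),
\]
and our bound on~\eqref{twomoments} applies to the last variable.
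\end{proof}

\section{Variation of the Poisson mean}
\label{S:mean}

We first change the intensity at fixed volume, and then change both while keeping their product fixed.

\begin{lemma}
\label{L:intensity}
Let $(u, s)$ and $(u', s)$ be admissible, and put $t := (u' - u) s$. For every grid,
\[
\gl_{\cG}(u', s) = \gl_{\cG}(u, s) \exp[-t + O(|t| \xi_n)].
\]
\end{lemma}

\begin{proof}
By symmetry we may assume that $t \geq 0$. Fix a block $Q$, and let $p := P_u(\cK(Q))$ and $p' := P_{u'}(\cK(Q))$. Lemma~\ref{L:vacancy}(b) and~\eqref{block} give
\[
e^{-t} p \leq p' \leq p \cdot p^{t/(us)} \leq p \exp\Big[-t + \frac{C t \rL M}{u s}\Big].
\]
Since $(\rL M)/(us) = O(\xi_n)$, it remains only to sum over blocks.
\end{proof}

Call a quantity \emph{negligible} if it is $O((\rL n)^{-k})$ for every $k$.

\begin{lemma}
\label{L:stretch}
Let $(u, s)$ and $(u', s')$ be admissible, with $u s = u' s'$ and $1/2 \leq s'/s \leq 2$. Suppose that $\gl_{\cG}(u, s) = O(\rL_2 n)$ for some grid $\cG$. Then, for every grid $\cG'$,
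\[
\gl_{\cG'}(u', s') - (s/s')^d \gl_{\cG}(u, s) \quad \mbox{is negligible}.
\]
\end{lemma}

\begin{proof}
Let $r_1$ and $w_1$ be the values of $r$ and $w$ for $\kappa = 1$. Put $\tau := (1 + C_2 r_1)^{-1}$ for a large constant $C_2$, and define $\kappa$ by $\kappa \tau^d = s'/s$. Then $\kappa \in [\frac13, 3]$. Let $\cK_{\theta}$ be the family $\cK(Q)$ for the cube $Q$ of side $r_1$ centered at $\theta$, formed with $w_1$ and $s$. Let $\cK'_{\theta}$ be the corresponding family formed with $\kappa r_1$, $\kappa w_1$, and $s'$. For $\theta = (a, b)$, consider the affine map
\[
A_{\theta}(x, y) := \tau \big(x,\ \ell_{\theta}(x) + \kappa (y - \ell_{\theta}(x))\big).
\]
It is a vertical stretch followed by a homothety, and its determinant is $s'/s$. Hence it takes $\Pi_u$ to a Poisson process of intensity $u'$.

We claim that $A_{\theta}$ maps $\cK_{\theta}$ into $\cK'_{(a, \tau b)}$. A member $K$ of $\cK_{\theta}$ lies in $S(\theta + \varphi, w_1)$ for some $\|\varphi\|_{\infty} \leq r_1/2$. The stretch moves its points by $O(r_1)$. Since $0 \in \Omega^{\circ}$, they stay in $(1 + C_2 r_1) \Omega$ if $C_2$ is large, and so $A_{\theta} K \subseteq \Omega$. The stretched body lies in $S(\theta + \kappa \varphi, \kappa w_1)$. The homothety multiplies the intercept and the width of this slab by $\tau \leq 1$ and leaves its slope unchanged. The claim follows, and therefore
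\[
P_u(\cK_{(a, b)}) \leq P_{u'}(\cK'_{(a, \tau b)}).
\]

Integrate this over $(a, b) \in [-2R, 2R]^d$. Let $\bar\gl$ and $\bar\gl'$ be the averages of $\gl_{(1, z)}(u, s)$ and $\gl_{(\kappa, z)}(u', s')$ as $z$ ranges over a period. We obtain $(r_1 + h)^d \bar\gl \leq \tau^{-1} (\kappa r_1 + h)^d \bar\gl'$. Since $h / r_1$ and $1 - \tau$ are $O(1/M)$, this implies
\begin{equation}
\label{infsup}
\inf_{\cG} \gl_{\cG}(u, s) \leq (1 + O(1/M))\, (s'/s)^d \sup_{\cG'} \gl_{\cG'}(u', s').
\end{equation}
The same holds with the two pairs exchanged.

By Proposition~\ref{P:CS}(a), for a given admissible pair the number $e^{-\gl_{\cG}}$ depends on the grid only through an error $O(1/M)$. So if one grid has mean $O(\rL_2 n)$, then the means for all grids differ by negligible amounts. By hypothesis this is the case at $(u, s)$. By the exchanged form of~\eqref{infsup}, it is then also the case at $(u', s')$. The two forms of~\eqref{infsup} now give the lemma.
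\end{proof}

\section{The Gumbel limit and the optimality of the rate}
\label{S:proofs}

By~\eqref{bnasy} and $c_d > 0$, all pairs used in this section are admissible, and the hypothesis of Proposition~\ref{P:CS}(b) holds wherever we invoke it. We fix one grid and omit it from the notation.

\begin{proof}[Proof of Theorem~\ref{T:Poisson}]
Let $s_* := (b_n + n^{-1})/n$ and $\gl_* := \gl(n, s_*)$. By~\eqref{bn}, $\P(V_n < s_*) \geq e^{-1}$. So~\eqref{switch} and Proposition~\ref{P:CS}(b) give $\gl_* \leq 1 + O(1/M)$.

For $- \rL_3 n \leq t \leq \rL_2 n$, put $s := (b_n + t)/n$ and $u := n s / s_*$. Then $(u - n) s_* = t - n^{-1}$, and Lemma~\ref{L:intensity} gives
\[
\gl(u, s_*) = \gl_* \exp[-t + O((1 + |t|) \xi_n)] = O(\rL_2 n).
\]
Apply Lemma~\ref{L:stretch} to $(u, s_*)$ and $(n, s)$. Since $(s_*/s)^d = 1 + O(\rL_2 n / \rL n) = 1 + O(\xi_n)$ and $e^{-t} \geq 1/\rL n$, we find
\begin{equation}
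\label{meanfinal}
\gl(n, s) = e^{-t} \big[\gl_* + O((1 + |t|) \xi_n)\big].
\end{equation}
At $t = 0$ we have $\P(V_n < s) \leq e^{-1}$ by~\eqref{bn}, and hence $\gl(n, s) \geq 1 - O(1/M)$. Thus $\gl_* = 1 + O(\xi_n)$. The theorem now follows from~\eqref{meanfinal}, Proposition~\ref{P:CS}(b), and the inequality $\TV(\Po(\gl), \Po(\gl')) \leq |\gl - \gl'|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
For $t$ in the range just considered, \eqref{meanfinal} shows that $\gl(n, s) \geq e^{-t}/2$. By Proposition~\ref{P:CS}(b) and the mean value theorem,
\[
\big|\P(n V_n < b_n + t) - \exp(-e^{-t})\big|
\leq \frac{C}{M} + C \xi_n (1 + |t|) e^{-t} \exp(-e^{-t}/2) = O(\xi_n)
\]
uniformly. The Gumbel tails beyond $- \rL_3 n$ and $\rL_2 n$ each have mass at most $1/\rL n$, so monotonicity extends the bound to all real $t$. Taking limits from the right gives~\eqref{BE}. The expansion~\eqref{bnasy} was proved in Section~\ref{S:second}.

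Suppose finally that some centering achieves Kolmogorov distance $o(\xi_n)$. Comparing $e^{-1}$-quantiles shows that it differs from $b_n$ by $o(\xi_n)$, so $b_n$ achieves this too. Then $\gl(n, b_n/n) = 1 + o(\xi_n)$ by Proposition~\ref{P:CS}(b), and Lemma~\ref{L:stretch} gives $\gl(2n, b_n/(2n)) = 2^d + o(\xi_n)$. Using Proposition~\ref{P:CS}(b) with $m = 2n$, we obtain
\[
\exp(-2^d) + o(\xi_n) = \P(2 n V_{2n} < b_n) = \exp(-e^{b_{2n} - b_n}) + o(\xi_n).
\]
Hence $b_{2n} - b_n = d \rL 2 + o((\rL n)^{\ga - 1})$. Summing along powers of $2$ gives $b_{2^k} = d k \rL 2 + o(k^{\ga})$. This contradicts~\eqref{bnasy}, because $c_d > 0$.
\end{proof}

\section{Location of the largest empty convex body}
\label{S:location}

Theorem~\ref{T:second} identifies the maximizer only up to an affine map. A Poisson process is invariant under volume-preserving affine maps, which suggests that the approximating ellipsoid is distributed according to the invariant measure on ellipsoids of the given volume, restricted to those inside $\Omega$. For thin planar ellipses, that measure is asymptotically proportional to Lebesgue measure on the pair of endpoints of the major axis. This heuristic leads to the following statement, which we have not proved.

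\begin{conj}
For $d = 2$, the maximizer converges in distribution, in the Hausdorff metric, to the segment joining two independent uniform points of $\Omega$, and $b_n$ depends on $\Omega$ only through a term $o(1)$.
\end{conj}

\appendix

\section{Collected results from the literature}
\label{A:quoted}

The first two lemmas are geometric and are used in Sections~\ref{S:containers}--\ref{S:second}.

\begin{lemma}
\label{L:geometry}
{\rm (a) (Bronshtein~\cite{Bronshtein})} For $0 < \delta \leq 1$, the nonempty compact convex subsets of a fixed ball in $\R^d$ have a $\delta$-net, in the Hausdorff metric, of cardinality at most $\exp(C \delta^{-(d-1)/2})$, where $C$ depends only on the ball.

{\rm (b) (Blaschke--Petkantschin~\cite[Theorem~7.2.7]{SW})} Let $k \geq 2$, let $\mathrm{d}H$ be the suitably normalized motion-invariant measure on hyperplanes of $\R^k$, and let $\Delta$ be the $(k-1)$-volume of the simplex spanned by $k$ points. For measurable $\phi \geq 0$ on $(\R^k)^k$,
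\[
\int_{(\R^k)^k} \phi = \int \Big( \int_{H^k} \phi\, \Delta \Big) \dd H.
\]

{\rm (c) (John; see~\cite[Section~10.12]{Schneider})} Every convex body in $\R^d$ lies between an ellipsoid and its concentric dilate by $d$.

{\rm (d) (Vitali; see~\cite[Chapter~IV, Section~3]{Saks})} Let $D \subset \R^k$ be open. Suppose that for almost every $x \in D$ we are given a centered parallelepiped $B_x$ and a number $\varrho(x) > 0$. Then countably many disjoint sets of the form $x + \varrho B_x$, with $0 < \varrho < \varrho(x)$, cover almost all of $D$.
\end{lemma}

\begin{lemma}[{\cite[Sections~2.6 and~10.5]{Schneider}, \cite{Hug}}]
\label{L:affine}
A convex function has a second-order Taylor expansion at almost every interior point of its domain. For a convex body $K \subset \R^d$, let $\as(K)$ be the integral over $\partial K$ of the $(d+1)$st root of the generalized Gauss curvature. A part of $\partial K$ that is the graph of a convex function $g$ contributes $\int (\det \nabla^2 g)^{1/(d+1)} \dd x$. With $\omega_d$ the volume of the ball of radius $1$ and $a_d := d\, \omega_d^{2/(d+1)}$,
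\[
\as(K) \leq a_d |K|^{\ga},
\]
with equality if and only if $K$ is an ellipsoid.
\end{lemma}

The next inequality originates in reliability theory~\cite{BEM} and is used for Lemma~\ref{L:vacancy}(b).

\begin{lemma}[{\cite[Theorem~2.38]{Grimmett}}]
\label{L:power}
Let $\phi(p)$ be the probability of an increasing event determined by finitely many independent {\rm Bernoulli}$(p)$ variables. Then $\phi(p^{t}) \leq \phi(p)^{t}$ for $0 < p < 1$ and $t \geq 1$.
\end{lemma}

The last lemma is used for Proposition~\ref{P:CS}. Its first assertion is the Harris inequality, and its second is the Chen--Stein bound for associated indicators.

\begin{lemma}[{\cite[Theorem~20.4]{LP}, \cite[Sections~2.1--2.2]{BHJ}}]
\label{L:Stein}
Any two bounded decreasing functions of a Poisson process have nonnegative covariance. If $I_1, \ldots, I_k$ are decreasing indicator functions of a Poisson process, $W := \sum_i I_i$, and $\gl := \E W$, then
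\[
\TV(W, \Po(\gl)) \leq \Var W - \gl + 2 \sum_i (\E I_i)^2 = \sum_i (\E I_i)^2 + \sum_{i \neq j} \Cov(I_i, I_j).
\]
\end{lemma}

\begin{thebibliography}{99}

\bibitem{Janson}
S.~Janson, Maximal spacings in several dimensions, Ann. Probab. 15 (1987) 274--280.

\bibitem{Aldous}
D.~Aldous, Probability Approximations via the Poisson Clumping Heuristic, Springer, New York, 1989.

\bibitem{PY}
Y.~Peres, B.~Yang, Maximal volume of convex bodies avoiding random points and lacunary dilates, arXiv:2610.09790 (2026).

\bibitem{AS}
O.~Arizmendi, G.~Salazar, Large area convex holes in random point sets, arXiv:1506.04307 (2015).

\bibitem{BGS}
J.~Balogh, H.~Gonz\'alez-Aguilar, G.~Salazar, Large convex holes in random point sets, Comput. Geom. 46 (2013) 725--733.

\bibitem{Fill}
J.~A. Fill, A new fine-scale Berry--Esseen-type Gumbel-limit theorem for multivariate maxima, arXiv preprint (January 2026).

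\bibitem{AGG}
R.~Arratia, L.~Goldstein, L.~Gordon, Two moments suffice for Poisson approximations: the Chen--Stein method, Ann. Probab. 17 (1989) 9--25.

\bibitem{BF}
I.~B\'ar\'any, Z.~F\"uredi, Empty simplices in Euclidean space, Canad. Math. Bull. 30 (1987) 436--445.

\bibitem{Pickands}
J.~Pickands III, Upcrossing probabilities for stationary Gaussian processes, Trans. Amer. Math. Soc. 145 (1969) 51--73.

\bibitem{Barany}
I.~B\'ar\'any, Sylvester's question: the probability that $n$ points are in convex position, Ann. Probab. 27 (1999) 2020--2034.

\bibitem{LR}
M.~Ludwig, M.~Reitzner, A characterization of affine surface area, Adv. Math. 147 (1999) 138--172.

\bibitem{Bronshtein}
E.~M. Bronshtein, $\varepsilon$-entropy of convex sets and functions, Siberian Math. J. 17 (1976) 393--398.

\bibitem{SW}
R.~Schneider, W.~Weil, Stochastic and Integral Geometry, Springer, Berlin, 2008.

\bibitem{Schneider}
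R.~Schneider, Convex Bodies: The Brunn--Minkowski Theory, 2nd ed., Cambridge University Press, Cambridge, 2014.

\bibitem{Saks}
S.~Saks, Theory of the Integral, 2nd ed., Monografie Matematyczne, Warsaw, 1937.

\bibitem{Hug}
D.~Hug, Contributions to affine surface area, Manuscripta Math. 91 (1996) 283--301.

\bibitem{BEM}
Z.~W. Birnbaum, J.~D. Esary, A.~W. Marshall, A stochastic characterization of wear-out for components and systems, Ann. Math. Statist. 37 (1966) 816--825.

\bibitem{Grimmett}
G.~Grimmett, Percolation, 2nd ed., Springer, Berlin, 1999.

\bibitem{LP}
G.~Last, M.~Penrose, Lectures on the Poisson Process, Cambridge University Press, Cambridge, 2018.

\bibitem{BHJ}
A.~D. Barbour, L.~Holst, S.~Janson, Poisson Approximation, Oxford University Press, New York, 1992.

\end{thebibliography}

\end{document}
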